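\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\yes}{\ensuremath{\mathsf{YES}}}
\newcommand{\no}{\ensuremath{\mathsf{NO}}}
\newcommand{\yesdist}{\ensuremath{\mathcal{D}_{\yes}}}
\newcommand{\nodist}{\ensuremath{\mathcal{D}_{\no}}}
\newcommand{\Read}{\ensuremath{\mathsf{Read}}}
\DeclareMathOperator{\Poi}{Poisson}
\DeclareMathOperator{\E}{\mathbf{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{definition}[lemma]{Definition}

\title{Local Computation Algorithms for Maximum Matching:\\
A Simple Lower Bound via Swaps and Erasures}
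\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the query complexity of {\em local computation algorithms} (LCAs) for maximum matching. Behnezhad, Roghani, and Rubinstein [FOCS'23] showed that, in $n$-vertex bipartite graphs of maximum degree $\Delta$, coming within $\epsilon n$ of the optimum takes $\Delta^{\Omega(1/\epsilon)}$ queries, and so does estimating the optimal size.

\smallskip
We give a short, self-contained proof of both bounds, for the same range of parameters. Our hard instance labels the vertices by strings. Along an edge, the label undergoes a rare swap of two adjacent symbols and some independent erasures. The two cases to be distinguished differ only in whether the middle swap is allowed. By tracing each observed symbol back to its last erasure, we handle all adaptive algorithms with two linear inequalities between expectations.
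\end{abstract}

\section{Introduction}

A {\em local computation algorithm} (LCA) gives access to a large solution one piece at a time, and reads only a small part of the input for each piece. For near-maximum matchings in bipartite graphs, the cost of such access is now known up to a constant in the exponent. This paper gives a simpler proof of the lower bound. We begin with the model and the earlier results.

\paragraph{The LCA Model:} The model is due to Rubinfeld, Tamir, Vardi, and Xie~\cite{RTVX} and Alon, Rubinfeld, Vardi, and Xie~\cite{ARVX}. The input graph $G$ is accessed by {\em adjacency list queries}: the query $(v,i)$ returns the $i$-th neighbor of $v$, or $\perp$ if there is none. Given a vertex $v$, a matching LCA names the mate of $v$ or declares $v$ unmatched. Its answer depends only on $v$, the input, and a random tape shared by all invocations. Its complexity is the largest number of queries made in one invocation. A matching is {\em $(1,\epsilon n)$-approximate} if it has at least $\mu(G)-\epsilon n$ edges, where $\mu(G)$ is the maximum matching size.

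\paragraph{Known Algorithms:} Yoshida, Yamamoto, and Ito~\cite{YYI} estimate $\mu(G)$ within $\epsilon n$ using $\Delta^{O(1/\epsilon^2)}$ queries. Levi, Rubinfeld, and Yodpinyanee~\cite{LRY} turned this method into an LCA of complexity $(\Delta/\epsilon)^{O(1/\epsilon^2)}\operatorname{polylog} n$. Recently, Cohen and Roghani~\cite{CR} achieved $\Delta^{O(1/\epsilon)}$ for both tasks on bipartite graphs.

\paragraph{Known Lower Bounds:} Parnas and Ron~\cite{PR} proved a bound of $\Omega(\Delta)$. Behnezhad, Roghani, and Rubinstein raised it first to $\Delta^{1.2-o(1)}$~\cite{BRRa} and then to $\Delta^{\Omega(1/\epsilon)}$~\cite{BRR}. We know of no other proof of the last bound. The later, almost quadratic lower bounds for dense graphs~\cite{BRRb,ABRR} build on its construction.

The instance of~\cite{BRR} is a layered graph, concealed by a hierarchy of {\em delusive vertices} with edge probabilities tuned level by level. Its random degree sequence is repaired using the Gale--Ryser theorem, and a switching argument shows that the algorithm sees a forest. The forest is then analyzed by controlling the paths that avoid certain {\em mixer vertices}, followed by two couplings of labelings.

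\paragraph{Our Contribution:} We give a new proof of the main theorem of~\cite{BRR}.

\begin{theorem}\label{thm:main}
Let $n$ be sufficiently large, $\epsilon\le 0.01$, and $\log^4 n\le\Delta\le n^\epsilon$. Suppose that an LCA computes a $(1,\epsilon n)$-approximate matching with probability at least $0.51$ on each $n$-vertex bipartite graph of maximum degree $\Delta$. Then it makes $\Delta^{\Omega(1/\epsilon)}$ queries on some such graph.\footnote{As in~\cite{BRR}, the hard graph is drawn from a distribution that does not depend on the algorithm. A remark in~\cite{BRR} also considers algorithms whose answers depend on the order of the invocations. These are not LCAs under the definition used there and here, and we do not treat them.}
\end{theorem}

The hidden constant and the threshold on $n$ are absolute, so $\epsilon$ may tend to zero with $n$.

Our instance is defined by one two-step rule that treats the levels alike, and its edges are independent given the vertex labels. There is no hierarchy to tune, no degree sequence to repair, and no switching argument. The analysis of paths and the couplings of labelings are replaced by two counting inequalities (Claims~\ref{clm:swaps} and~\ref{clm:erasures}). The only outside facts that we use are Markov's and Chebyshev's inequalities and the splitting property of the Poisson distribution.

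\paragraph{Implications for Sublinear-Time Algorithms:} Like~\cite{BRR}, we derive Theorem~\ref{thm:main} from a bound for size estimation. We therefore recover the second theorem of that paper as well.

\begin{theorem}\label{thm:sublinear}
Let $n,\epsilon,\Delta$ be as in Theorem~\ref{thm:main}. An algorithm that estimates $\mu(G)$ within $\pm\epsilon n$ with probability at least $0.501$, on each $n$-vertex bipartite graph $G$ of maximum degree $\Delta$, needs more than $\Delta^{1/(800\epsilon)}$ adjacency list queries.
\end{theorem}

\paragraph{Ideas from Earlier Work:} The outline of the proof follows~\cite{BRRa,BRR}: long augmenting paths run through rare edges, only vertices of degree one give information away, and exploring the graph reduces to a game on trees. Such games are studied for general Markov chains in~\cite{ABGS}. Our erasures serve the same purpose as delusive vertices. Independent parallel edges are used in~\cite{ABRR} to equalize degree distributions, and our Poisson multiplicities are a version of that device. Following a symbol backward until its past becomes irrelevant is a familiar technique from interacting particle systems~\cite{Lig}, coupling from the past~\cite{PW}, and information percolation~\cite{LS}. Our contribution is the instance built on strings, together with the analysis that it allows.

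\paragraph{Paper Organization:} Section~\ref{sec:overview} is an informal overview, and Section~\ref{sec:prelim} fixes the parameters. Section~\ref{sec:input} defines the instance and bounds its matching size. Section~\ref{sec:reduction} passes from graphs to trees. Section~\ref{sec:indist} analyzes the trees and proves both theorems.

\section{A High-Level Overview of the Proof}\label{sec:overview}

\subsection{The Input Graph}

\paragraph{Step 1 --- Swaps:} For each string $x$ of length $2k$, where $k=\Theta(1/\epsilon)$, we have a class $L_x$ of left vertices and a class $R_x$ of right vertices. Most edges at $L_x$ go to $R_x$. For each $j$, a small fraction $\eta$ of them go to $R_y$, where $y$ is $x$ with positions $j$ and $j+1$ exchanged.

\paragraph{Step 2 --- Tokens:} We call a $\Theta(1/k)$ fraction of the alphabet {\em tokens}. If $x$ starts with a token, we use up $R_x$ by attaching leaves to it, so $L_x$ has to be matched elsewhere. If $x$ ends with a token, we use up $L_x$ in the same way. Carrying a token from the first position to the last is then an augmenting path. These paths gain $\Theta(n/k)$ edges, and most of this gain is lost if the middle swap is forbidden.

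\paragraph{Step 3 --- Erasures:} So far, an algorithm could take a random walk and watch for a token that travels from one end of the label to the other. To prevent this, along every edge each symbol is erased with probability $1/q$, and erased symbols are refilled at random. We take $q\gg k^2$, so labels with an erased symbol are too few to affect the matching. We also take $\eta\ll 1/q$, so a symbol is far more likely to be erased than to move.

\subsection{The Game on Trees}

An algorithm that makes few queries sees a forest, and learns at most the two end symbols of each label that it visits. We compute these symbols only on demand, by following them toward the root until they were last erased. To meet the middle swap, this computation has to advance $k$ positions from an end. We show that the expected number of swaps that it finds drops by a factor of $O(\eta q)=\Delta^{-\Omega(1)}$ with each position. If it never finds the middle swap, then the algorithm sees the same thing in both cases.

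\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation:} Asymptotic notation refers to $n\to\infty$, uniformly over the admissible $\epsilon$ and $\Delta$. ``With high probability'' means with probability $1-o(1)$. We write $[m]=\{1,\dots,m\}$.

\paragraph{Parameters:} Set
\[
k=\Big\lfloor\frac{1}{100\epsilon}\Big\rfloor,\qquad m=2k,\qquad p=\frac1{6k},\qquad q=6k\lceil\Delta^{1/4}\rceil,\qquad \eta=\Delta^{-3/4},\qquad d=\frac\Delta4 .
\]
Since $\epsilon\le0.01$, we have $k\ge1$ and $k\ge 1/(200\epsilon)$. The assumptions on $\Delta$ give $1/\epsilon\le\log n/\log\Delta\le\Delta^{1/4}/\log\Delta$. Hence $k=o(\Delta^{1/4})$ and $q=o(\Delta^{1/2})$, and so
\begin{equation}\label{eq:params}
m\eta=o(1),\qquad \frac mq=o(p),\qquad \frac1{d\eta}=o(p),\qquad \eta q=o(\Delta^{-1/4}),\qquad q^m\le\Delta^k\le n^{0.01}.
\end{equation}

\paragraph{Probabilistic tools:} We use {\em Poisson splitting}: among $\Poi(d)$ independent samples from a distribution $\pi$, each outcome $z$ appears $\Poi(d\pi(z))$ times, and these counts are independent. For $Z\sim\Poi(d)$, Markov's inequality gives
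\begin{equation}\label{eq:tail}
\Pr[Z\ge\Delta]\le 2^{-\Delta}\E[2^Z]=2^{-\Delta}e^{\Delta/4}=o(1/n).
\end{equation}

\section{The Input Distribution and its Properties}\label{sec:input}

We define two distributions, \yesdist{} and \nodist{}, and show that their matching sizes are far apart.

\paragraph{The labels:} Let $\Sigma=\{0,1,\dots,q-1\}$. The symbols $1,\dots,pq$ are {\em tokens}, and $0$ stands for an erased symbol. A {\em label} is a string in $\Sigma^m$. It is {\em clean} if it contains no $0$.

\begin{definition}[The Label Chain]\label{def:chain}
One step of the chain modifies a label as follows.
\begin{enumerate}[itemsep=1pt]
\item {\bf Swap.} Draw $s\in[m-1]\cup\{\perp\}$, where each value in $[m-1]$ has probability $\eta$. If $s\ne{\perp}$, exchange the symbols at positions $s$ and $s+1$. In the \no{} case, skip the exchange when $s=k$.
\item {\bf Noise.} For each position $j$, draw an independent uniform $r_j\in\Sigma$. If $r_j=0$ or the current symbol at position $j$ is $0$, replace that symbol by $r_j$.
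\end{enumerate}
We write $P(x,y)$ for the probability that one step turns $x$ into $y$.
\end{definition}

The skipped exchange is the only difference between the two cases.

\begin{observation}\label{obs:symmetric}
In both cases, $P(x,y)=P(y,x)$.
\end{observation}
\begin{proof}
The swap step applies a random involution, so its matrix is symmetric. The noise step changes a symbol $a$ into $b\neq a$ with probability $1/q$ if $0\in\{a,b\}$, and never otherwise, so its matrix is symmetric too. The two matrices commute because the noise treats all positions alike. Their product is therefore symmetric.
\end{proof}

\paragraph{The vertex set:} Let $N=\lfloor (n-\Delta-1)/(4q^m)\rfloor$ and $M=q^mN$. By~\eqref{eq:params}, $N\ge n^{0.9}$ and $M=(1/4-o(1))n$. For each label $x$, create two classes $L_x$ and $R_x$, each with $N$ vertices of label $x$. The {\em core} consists of $L=\bigcup_xL_x$ and $R=\bigcup_xR_x$. Independent uniformly random bijections assign the IDs $1,\dots,M$ to $L$ and the IDs $M+1,\dots,2M$ to $R$. A vertex of $L$ is {\em marked} if its last symbol is a token. A vertex of $R$ is {\em marked} if its first symbol is a token.

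\paragraph{The edge set:} Each pair $u\in L_x$, $v\in R_y$ independently receives a {\em multiplicity} with distribution $\Poi(dP(x,y)/N)$. We join $u$ and $v$ by a single edge if their multiplicity is positive. For $i\in[2M]$, the vertex with ID $2M+i$ is a leaf attached to the core vertex with ID $i$ if that vertex is marked, and is isolated otherwise. The remaining $n-4M\ge\Delta+1$ vertices form a fixed star with $\Delta$ leaves, together with isolated vertices. Adjacency lists are sorted by ID.

\medskip
The resulting graph $G$ is simple and bipartite. By Observation~\ref{obs:symmetric}, the total multiplicity at any core vertex is $\Poi(d)$. So by~\eqref{eq:tail}, with high probability every core vertex has fewer than $\Delta$ core neighbors, and the maximum degree of $G$ is exactly $\Delta$.

Call a label {\em inner} if it is clean and neither starts nor ends with a token. Let $I$ be the number of inner labels, and put $\mu_0=1+2pM+IN$. The three terms account for the star, the marked vertices, and the inner labels.

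\begin{lemma}\label{lem:matching}
Let $G_\yes\sim\yesdist$ and $G_\no\sim\nodist$. With high probability,
\[
\mu(G_\yes)\ge\mu_0+\Big(\frac23-o(1)\Big)pM
\qquad\text{and}\qquad
\mu(G_\no)\le\mu_0+\Big(\frac16+o(1)\Big)pM .
\]
\end{lemma}

\begin{proof}
{\em The \yes{} case.} Take one edge of the star, and match each marked vertex to its leaf. Let $X_j$ be the set of clean labels with exactly one token, located at position $j$. These sets all have size
\[
|X_1|=p\,(1-p-1/q)^{m-1}q^m\ge p\,(1-mp-m/q)\,q^m=(2/3-o(1))\,pq^m .
\]
For $j<m$ and $x\in X_j$, pair the class $L_x$ with $R_y$, where $y\in X_{j+1}$ is $x$ with positions $j$ and $j+1$ exchanged. For each inner label $x$ outside $X_2\cup\dots\cup X_{m-1}$, pair $L_x$ with $R_x$. These pairs are disjoint and contain no marked vertex. Their number is $(m-1)|X_1|+I-(m-2)|X_1|=I+|X_1|$. It remains to match them almost perfectly.

Each pair $(L_x,R_y)$ has $P(x,y)\ge\eta(1-1/q)^m\ge\eta/2$. Go through $L_x$, matching each vertex to a free neighbor in $R_y$ if there is one. The $i$-th vertex from the end faces at least $i$ free vertices, and its edges have not yet been examined. So the expected number of vertices of $L_x$ left unmatched is at most
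\[
\sum_{i\ge1}e^{-id\eta/(2N)}\le \frac{2N}{d\eta}.
\]
Over all pairs, the expected loss is at most $2M/(d\eta)=o(pM)$. By Markov's inequality, the loss is $o(pM)$ with high probability.

\smallskip
{\em The \no{} case.} We exhibit a vertex cover. Take the center of the star, all marked vertices, and all core vertices whose label is not clean. The last group has at most $2Mm/q=o(pM)$ vertices. In addition, for each clean $x$, take $R_x$ if there is a token among $x_1,\dots,x_k$, and take $L_x$ otherwise.

To see that this is a cover, consider an edge between $L_x$ and $R_y$ with $x,y$ clean. Noise changes a symbol only to or from $0$, so $y$ arises from $x$ by the swap step alone. That step moves no symbol across the middle. Hence $x$ and $y$ agree on whether the first half contains a token, and we took $R_y$ or $L_x$.

Finally, we count the clean labels whose chosen class is unmarked. Such a label is either inner, or has a token in its first half and another at position $m$. At most $kp^2q^m=pq^m/6$ labels are of the second kind. The cover thus has size at most $\mu_0+pM/6+o(pM)$.
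\end{proof}

\begin{corollary}\label{cor:gap}
Let $\tau=\mu_0+\frac5{12}pM$. With high probability, $\mu(G_\yes)>\tau+\epsilon n$ and $\mu(G_\no)<\tau-\epsilon n$.
\end{corollary}
\begin{proof}
Both bounds in Lemma~\ref{lem:matching} are at distance $(1/4-o(1))pM=(1-o(1))\frac{n}{96k}$ from $\tau$, whereas $\epsilon n\le\frac n{100k}$.
\end{proof}

\section{A Reduction to a Game on Trees}\label{sec:reduction}

We next show that an algorithm with few queries learns no more than a player of the following game.

\begin{definition}[The Tree Game]
A player adaptively grows a forest whose nodes have hidden labels. A move either creates a root with a uniformly random label, or creates a child of an existing node. The label of a child is obtained from that of its parent by an independent step of the label chain. After each move, the player is told the first and last symbols of the new label. At the end, the player accepts or rejects.
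\end{definition}

\begin{lemma}\label{lem:reduction}
Let $\mathcal A$ be an algorithm that makes at most $Q\le\Delta^k$ queries to $G$ and then accepts or rejects. There is a player with at most $Q$ moves whose acceptance probability is within $o(1)$ of that of $\mathcal A$, in both the \yes{} case and the \no{} case.
\end{lemma}

\begin{proof}
To {\em open} a core ID is to learn the IDs of its core neighbors and the first and last symbols of its label. The symbols determine whether the vertex is marked, so each query to $G$ can be answered with at most one opening. We may thus assume that $\mathcal A$ just opens at most $Q$ distinct core IDs. An ID, or the vertex that has it, is {\em seen} once it has been opened or reported as a neighbor.

\smallskip
{\em The player.} The player runs $\mathcal A$ and makes one move for each opened ID $v$. If $v$ was unseen, it creates a root for $v$. Otherwise $v$ was reported when some $u$ was opened, and the player creates a node for $v$ as a child of the node of $u$. It passes the two symbols on to $\mathcal A$. As neighbors of $v$, it reports the parent $u$, if there is one, and $\Poi(d)$ uniformly random unseen IDs from the other side (it rejects if too few remain). It accepts if $\mathcal A$ does.

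A reported ID gets its label only when it is opened. Since that label has no effect before then, we may equally regard it as drawn when the ID is first reported.

\smallskip
{\em The real graph.} We expose $G$ while $\mathcal A$ runs. When an unseen ID is opened, we find its vertex by drawing uniform vertices from the appropriate side until an unseen one comes up. To expose the edges of an opened vertex $v$ with label $x$, we draw $\Poi(d)$ independent vertices from the other side. Each draw picks a label $y\sim P(x,\cdot)$ and then a uniform member of that class. By Poisson splitting, each vertex of label $y$ is drawn $\Poi(dP(x,y)/N)$ times, independently of the others. By Observation~\ref{obs:symmetric}, this is the correct law for the multiplicities at $v$, whichever side $v$ is on. We use these counts for the unopened vertices; the multiplicities between $v$ and opened vertices were exposed earlier. New neighbors receive uniformly random unseen IDs from their side.

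A {\em collision} is a draw of a vertex that has been drawn before. Until the first collision, the labels and answers are generated exactly as in the player's simulation, so the two runs can be coupled to agree unless a collision occurs. Given its label, each draw is uniform in a class of size $N$, so the $i$-th draw is a collision with probability at most $i/N$. By~\eqref{eq:tail}, with high probability all the $\Poi(d)$ variables are below $\Delta$, in which case the first collision, if any, is among the first $Q\Delta$ draws. The probability of a collision is therefore at most $o(1)+(Q\Delta)^2/N=o(1)$, as $Q\Delta\le n^{0.02}$.
\end{proof}

\section{Indistinguishability of the Two Cases}\label{sec:indist}

It remains to prove that the tree game is hard.

\begin{lemma}\label{lem:game}
For any player with at most $Q$ moves, the acceptance probabilities in the \yes{} case and the \no{} case differ by at most $(8\eta q)^k\,Q$.
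\end{lemma}

Number the nodes in order of creation. For a non-root node $v$, let $s_v$ and $r_{v,1},\dots,r_{v,m}$ be the independent random choices in the step from its parent to $v$. We run the game so that these choices are examined only when needed. The label of a root is drawn and stored in full when the root is created. After creating any node $v$, the player receives $\Read(v,1)$ and $\Read(v,m)$, where the following procedure computes the $j$-th symbol of $v$.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
$\Read(v,j)$:
\begin{enumerate}[itemsep=1pt,topsep=3pt]
\item If the $j$-th symbol of $v$ is already stored, return it.
\item Examine $r_{v,j}$. If it is $0$, store and return $0$.
\item Test whether $s_v=j-1$ and whether $s_v=j$, examining nothing else about $s_v$. This determines the position $i\in\{j-1,j,j+1\}$ whose symbol the swap step puts at position $j$.
\item Let $a=\Read(\mathrm{parent}(v),i)$. Store and return $a$ if $a\neq0$, and $r_{v,j}$ otherwise.
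\end{enumerate}
\end{minipage}}
\end{center}

A call $\Read(v,j)$ is {\em at position $j$}. It is {\em fresh} if it gets past line~1, which happens at most once for each pair $(v,j)$. We say that {\em swap $j$ is found} at $v$ if a test ``$s_v=j$'' succeeds. Fix a player, run the game in the \yes{} case, and define
\begin{align*}
f_j&=\E[\text{number of fresh calls at position $j$}] &&\text{for } j\in[m],\\
c_j&=\E[\text{number of nodes at which swap $j$ is found}] &&\text{for } j\in[m-1].
\end{align*}
Also set $c_0=c_m=Q$. There are at most $Q$ nodes, so $c_j\le Q$ for all $j$.

\begin{claim}\label{clm:swaps}
For $j\in[m-1]$, we have $c_j\le2\eta\,(f_j+f_{j+1})$.
\end{claim}
\begin{proof}
Only fresh calls at positions $j$ and $j+1$ make a test ``$s_v=j$'', and each makes at most one. Consider the first such test at a node $v$, and condition on everything examined so far. Either $s_v$ is known to have another value, or all that is known about it is that it avoids some elements of $[m-1]$. So the test succeeds with probability at most $\eta/\Pr[s_v={\perp}]\le2\eta$.
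\end{proof}

\begin{claim}\label{clm:erasures}
For $j\in[m]$, we have $f_j\le q\,(c_{j-1}+c_j)$.
\end{claim}
\begin{proof}
A fresh call examines $r_{v,j}$ for the first time, so it stops in line~2 with probability $1/q$, whatever happened before. The expected number of such stops at position $j$ is therefore $f_j/q$.

Each symbol given to the player is computed by one chain of nested calls, and a stop in line~2 ends its chain. So the number of stops at position $j$ is at most the number of chains that visit position $j$. Such a chain either starts there, or enters from an adjacent position through a found swap $j-1$ or $j$. At most $c_0$ chains start at position $1$, at most $c_m$ start at position $m$, and none start elsewhere. A swap $j-1$ found at $v$ lets at most one chain enter position $j$, namely the chain containing the fresh call $\Read(v,j-1)$. The same holds for a swap $j$ found at $v$, with the call $\Read(v,j+1)$. Taking expectations gives $f_j/q\le c_{j-1}+c_j$.
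\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:game}]
By the two claims, for every $j\in[m-1]$,
\[
c_j\le2\eta q\,(c_{j-1}+2c_j+c_{j+1})\le 8\eta q\cdot\max\{c_{j-1},c_j,c_{j+1}\}.
\]
Induction on $i=0,\dots,k$ now shows that $c_j\le(8\eta q)^iQ$ whenever $i\le j\le m-i$. In particular, $c_k\le(8\eta q)^kQ$.

Run the two cases with the same random choices, including those of the player. They behave identically until swap $k$ is found, and the probability that this ever happens is at most $c_k$.
\end{proof}

Both theorems now follow.

\begin{proof}[Proof of Theorem~\ref{thm:sublinear}]
Suppose that an estimator makes at most $Q\le\Delta^{1/(800\epsilon)}\le\Delta^{k/4}$ queries. Let $\mathcal A$ run it for at most $Q$ queries, and accept if it outputs a value above $\tau$. Under both distributions, $G$ is bipartite and with high probability has maximum degree $\Delta$. By Corollary~\ref{cor:gap}, $\mathcal A$ thus accepts with probability at least $0.501-o(1)$ under \yesdist{}, and at most $0.499+o(1)$ under \nodist{}. However, by Lemmas~\ref{lem:reduction} and~\ref{lem:game} and by~\eqref{eq:params}, these probabilities differ by at most
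\[
\big(8\eta q\,\Delta^{1/4}\big)^k+o(1)=o(1).
\]
This is a contradiction for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the standard sampling reduction~\cite{PR,BRR}. Let the LCA have complexity $T$. Invoke it, with one random tape, on $\ell=\lceil25/\epsilon^2\rceil$ independent uniform vertices. Let $\phi$ be the fraction of them reported as matched, and output $(\phi+\epsilon)n/2$.

With probability at least $0.51$, the tape defines a matching whose size $\mu'$ lies in $[\mu(G)-\epsilon n,\mu(G)]$. Given such a tape, Chebyshev's inequality yields $|\phi-2\mu'/n|\le\epsilon$ with probability at least $1-1/(4\ell\epsilon^2)\ge0.99$. The output then lies in $[\mu',\mu'+\epsilon n]$, and hence within $\epsilon n$ of $\mu(G)$. Since $0.51\cdot0.99>0.501$, Theorem~\ref{thm:sublinear} gives $\ell T>\Delta^{1/(800\epsilon)}$. Finally, $\ell=2^{O(1/\epsilon)}=\Delta^{o(1/\epsilon)}$, so $T\ge\Delta^{1/(1600\epsilon)}$ for large $n$.
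\end{proof}

\end{document}
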